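\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Sk}{\mathbb S^{k-1}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\op}{o_{\P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dint}{\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\allowdisplaybreaks

\begin{document}

\title{\bf The Sharp Constant in Dvoretzky's Theorem\\ for Random Subspaces of $\ell_p^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\small Let $E_N$ be a uniform random $k$-dimensional subspace of $\ell_p^N$, where $1\le p<\infty$ and $p\ne2$. We determine the exact asymptotics of the Banach--Mazur distance from $E_N$ to $\ell_2^k$ in the whole range $k\to\infty$, $k=o(N)$. For $p<2$ the distance is $1+(c_p+o(1))\sqrt{k/N}$, where $c_p$ is given by the Parisi formula of an explicit spherical spin glass. For $p>2$ the same holds up to a phase transition at $k$ of order $N^{1/(p-1)}$, and we describe the distance at and beyond the transition. In all cases the Euclidean structure inherited from $\R^N$ is asymptotically optimal. For fixed $p$, this turns the estimates of Figiel, Lindenstrauss and Milman, of Gordon, and of Paouris, Valettas and Zinn for the dimension of random almost Euclidean sections into a sharp threshold.
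\end{abstract}

\tableofcontents

\section{Introduction}

Dvoretzky's theorem \cite{Dvo} says that every normed space of large dimension has almost Euclidean subspaces of large dimension. Milman's proof \cite{Mil} finds them at random, and the study of random subspaces has been at the center of Asymptotic Geometric Analysis ever since; see \cite{AGM}. The quantitative side of the theorem is still developing, as the recent polynomial bound of Klartag and Moshe \cite{KM} shows.

The basic examples are the spaces $\ell_p^N$. Figiel, Lindenstrauss and Milman \cite{FLM} showed that they contain $(1+\varepsilon)$-Euclidean subspaces of dimension proportional to $N$ if $p<2$, and to $N^{2/p}$ if $p>2$. The second order is optimal by \cite{BDGJN}. The dependence on $\varepsilon$ was improved by Gordon \cite{Gor} and Schechtman \cite{Sch}. Paouris, Valettas and Zinn \cite{PVZ} proved that, for fixed $p$, a random $k$-dimensional section of the unit ball $\mathbb B_p^N$ is $(1+\varepsilon)$-spherical as soon as
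\begin{equation}\label{eq:known}
k\le c\,\varepsilon^2N\quad(p<2),\qquad\qquad k\le c(p)\min\big\{\varepsilon^2N,(\varepsilon N)^{2/p}\big\}\quad(p>2),
\end{equation}
and they showed optimality up to constants in several cases. Recently, Pellegrino and Teixeira \cite{PT} studied the limiting distortion of random sections at a fixed exponent by a localization argument.

The estimates \eqref{eq:known} leave open how far a random subspace actually is from Euclidean space in the almost isometric regime. This question has two parts. The first is to find the ratio between the circumradius and the inradius of a random section, which concentration and chaining give only up to a constant factor. The second is to decide whether an ellipsoid adapted to the subspace does better than the ball. A Euclidean structure has about $k^2/2$ parameters, while the relevant concentration estimates hold at speed $k$, so a union bound over ellipsoids is not available. To our knowledge neither part had been settled. In this paper we answer both.
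\begin{itemize}
\item[(i)] We compute both radii with the exact constant. They are governed by the ground state energy of a spherical spin glass.
\item[(ii)] We prove that no ellipsoid does asymptotically better than the ball. This determines the Banach--Mazur distance.
\item[(iii)] We cover every fixed $p\in[1,\infty)\setminus\{2\}$ and every sequence $k\to\infty$ with $k=o(N)$, including the window in which the two terms in \eqref{eq:known} compete.
\end{itemize}
The main work is in (ii). We show that the directions in which the norm is almost extremal carry an asymptotically isotropic probability measure. The proof combines integration by parts on the orthogonal group, as in Stein's method \cite{Mec}, with a cavity computation in the spirit of \cite{Tal} and the interpolation that Chatterjee \cite{Cha14} used to prove chaos in spin glasses. Links between spin glasses and operator norms, or extreme marginals of Gaussian samples, appear in \cite{CS2,MZ}.

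We claim no novelty for the range in which the distance stays away from $1$; compare \cite{PT}. We do not treat $k$ proportional to $N$, nor the best non-random subspace.

\section{Main results}\label{sec:results}

Throughout, $p\in[1,\infty)\setminus\{2\}$ is fixed and $k=k_N$ satisfies
\[
k\to\infty\qquad\text{and}\qquad r_N:=\sqrt{k/N}\to0 .
\]
The $k$-dimensional subspace $E_N\subseteq\R^N$ is Haar distributed and carries the norm $\|\cdot\|_p$. Its Banach--Mazur distance $d(E_N,\ell_2^k)$ is the least $d$ such that $|x|\le\|x\|_p\le d|x|$ on $E_N$ for some Euclidean norm $|\cdot|$. We write $g$ for a standard Gaussian variable, $m_p:=\E|g|^p$, and $\op(1)$ for a quantity that tends to $0$ in probability.

\subsection{Statement of the main theorems}

A \emph{mixture} is a power series $\xi(t)=\sum_{j\ge1}c_jt^j$ with $c_j\ge0$ and $\xi'(1)<\infty$. For $s\in[0,1)$ let
\begin{equation}\label{eq:parisi}
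\cP_s(\xi):=\inf_\gamma\ \frac12\Big[\xi'(s)\gamma(s)+\int_s^1\Big(\xi''(t)\gamma(t)+\frac1{\gamma(t)}\Big)\dint t\Big],
\end{equation}
where $\gamma:[s,1]\to(0,\infty)$ is continuous, concave and non-increasing, and let $\cP_1(\xi):=0$. For $s=0$ this is the Parisi formula for spherical spin glasses at zero temperature \cite{CS,JT}. The mixture attached to $\ell_p$ is
\begin{equation}\label{eq:xip}
\xi_p(t):={}_2F_1\Big(-\frac p2,-\frac p2;\frac12;t^2\Big)-1-\frac{p^2}2t^2=\sum_{j\ge2}\frac{\big(p(p-2)\cdots(p-2j+2)\big)^2}{(2j)!}\,t^{2j}.
\end{equation}
For $\lambda\ge0$ we put
\[
\cE_p:=\cP_0(\xi_p),\qquad \cE_p(\lambda):=\max_{0\le s\le1}\big\{\lambda s^{p/2}+\cP_s(\xi_p)\big\},\qquad \lambda_N:=\frac{k^{(p-1)/2}}{m_p\sqrt N}.
\]
We shall see that $\cE_p(0)=\cE_p>0$. Note that $\lambda_N\to0$ if $p<2$.

\begin{thmalpha}[Banach--Mazur distance of random subspaces]\label{thm:A}
We have
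\[
d(E_N,\ell_2^k)^p=1+\big(1+\op(1)\big)\,\omega_N,\qquad\text{where}\quad \omega_N:=\big(\cE_p+\cE_p(\lambda_N)\big)\sqrt{\frac kN}.
\]
In particular, if $p<2$, or if $p>2$ and $k=o(N^{1/(p-1)})$, then
\[
\sqrt{\frac Nk}\,\big(d(E_N,\ell_2^k)-1\big)\xrightarrow[N\to\infty]{\P}\frac{2\cE_p}p .
\]
\end{thmalpha}

The second theorem gives the inradius and the circumradius of $\mathbb B_p^N\cap E_N$. Let $f_+$ and $f_-$ be the maximum and the minimum over $E_N\setminus\{0\}$ of
\[
f(x):=\frac{N^{1/2-1/p}}{m_p^{1/p}}\,\frac{\|x\|_p}{\|x\|_2}.
\]

\begin{thmalpha}[Radii of random sections]\label{thm:B}
We have
\[
f_+^p=1+\big(1+\op(1)\big)\cE_p(\lambda_N)\sqrt{\frac kN}\qquad\text{and}\qquad f_-^p=1-\big(1+\op(1)\big)\cE_p\sqrt{\frac kN}.
\]
Consequently, $(f_+/f_-)^p=1+(1+\op(1))\omega_N$.
\end{thmalpha}

Together, the two theorems locate the threshold in \eqref{eq:known}. Here $a_N\ll b_N$ means $a_N/b_N\to0$.

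\begin{thmalpha}[Sharp threshold for the Dvoretzky dimension]\label{thm:C}
Let $\varepsilon=\varepsilon_N$ and $\theta_p:=\frac{p-2}{2(p-1)}$ for $p>2$. Define
\[
k_*:=\begin{cases}
\dfrac{p^2}{4\cE_p^2}\,\varepsilon^2N &:\ p<2,\ N^{-1/2}\ll\varepsilon\ll1,\quad\text{or}\quad p>2,\ N^{-1/2}\ll\varepsilon\ll N^{-\theta_p},\\[3mm]
\big(m_p((1+\varepsilon)^p-1)N\big)^{2/p}&:\ p>2,\ N^{-\theta_p}\ll\varepsilon\ll N^{1/2-1/p}.
\end{cases}
\]
If $k=\lfloor ck_*\rfloor$, then $\P[d(E_N,\ell_2^k)\le1+\varepsilon]$ tends to $1$ for $0<c<1$ and to $0$ for $c>1$. The same is true for $\P[f_+/f_-\le1+\varepsilon]$.
\end{thmalpha}

By polarity, these results also describe the orthogonal projection of $\mathbb B_q^N$ onto $E_N$, where $1/p+1/q=1$.

\begin{rmk}\label{rmk:values}
The inequality between the arithmetic and geometric means and the choice of a constant $\gamma$ give $\int_0^1\sqrt{\xi''}\le\cP_0(\xi)\le\sqrt{\xi'(1)}$. For $p=1$ we have $\xi_1''(t)=(1-t^2)^{-1/2}-1$, and so
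\[
\sqrt2-\log(1+\sqrt2)\le\cE_1\le\sqrt{\pi/2-1}.
\]
A numerical evaluation of \eqref{eq:parisi}, which is not used below, gives $\cE_1\approx0.546$. For $p=4$ the mixture is $\xi_4(t)=\frac83t^4$, and the formula for pure models in \cite{CS} gives $\cE_4\approx2.930$.
\end{rmk}

\begin{rmk}\label{rmk:transition}
For $p>2$ there is a critical value $\lambda_c\in(0,\cE_p]$ such that $\cE_p(\lambda)=\cE_p$ for $\lambda\le\lambda_c$ and $\cE_p(\lambda)>\cE_p$ for $\lambda>\lambda_c$; see Section \ref{sec:gs}. Beyond $\lambda_c$, it pays to place a single very large coordinate in a vector of $E_N$.
\end{rmk}

\subsection{Functional results}

The theorems above follow from two statements about empirical processes. Let $G$ be a standard Gaussian $N\times k$ matrix with rows $g_1,\dots,g_N$. We call $\phi:\R\to\R$ \emph{admissible} if it is even and locally Lipschitz, and $\phi'$ grows at most polynomially. With $\widehat\phi_j$ denoting its coefficients in the orthonormal Hermite basis, we put
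\[
\xi_\phi(t):=\sum_{j\ge1}\widehat\phi_j^{\,2}t^j,\qquad |\phi|_*^2:=\E\phi'(g)^2=\xi_\phi'(1),\qquad Z_\phi(u):=\frac1{\sqrt{kN}}\sum_{i=1}^N\big(\phi(\ip{g_i}u)-\E\phi(g)\big)
\]
for $u\in\Sk$. For a mixture $\xi$, let $H_\xi$ be the centered Gaussian process on $\Sk$ with covariance $\xi(\ip uv)/k$. Then $H_\phi:=H_{\xi_\phi}$ has the same covariance as $Z_\phi$. We use the truncation
\[
\bar\phi(t):=\phi(\min\{|t|,B\}),\qquad B:=\log(N/k).
\]

\begin{thm}[Gaussian comparison]\label{thm:comparison}
Let $\phi$ be admissible. Let $T=T_N\subseteq\Sk$ be non-empty and compact, and let $h=h_N:\Sk\to\R$ be Lipschitz with a constant independent of $N$. Then
\[
\max_T\,(Z_{\bar\phi}+h)=\E\max_T\,(H_\phi+h)+\op(1).
\]
If $\phi$ grows at most quadratically, the same holds with $Z_\phi$ in place of $Z_{\bar\phi}$.
\end{thm}

\begin{thm}[Almost maximizers are isotropic]\label{thm:isotropy}
Let $\phi$ be admissible with $\widehat\phi_2=0$, let $s\in[0,1]$ and $\eta>0$. On an extension of the probability space there are random vectors $u,w\in\Sk$ such that
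\begin{enumerate}
\item[\rm(a)] $w$ is uniformly distributed and independent of $G$, and $\ip uw=\sqrt s$;
\item[\rm(b)] $\P[Z_\phi(u)\ge\cP_s(\xi_\phi)-\eta]\to1$;
\item[\rm(c)] if $u'$ is a conditionally independent copy of $u$ given $G$, then $k\,\E\ip u{u'}^2\to1$.
\end{enumerate}
\end{thm}

To interpret (c), let $M:=\E[uu^*\,|\,G]$. Since $\tr M=1$,
\begin{equation}\label{eq:iso}
\E\|M-\Id/k\|_{\rm tr}^2\le k\,\E\|M-\Id/k\|_{\rm HS}^2=k\,\E\ip u{u'}^2-1,
\end{equation}
where the norms are the trace norm and the Hilbert--Schmidt norm.

\begin{rmk}
The choice of the Euclidean structure does affect the constant. Theorem \ref{thm:comparison} with $\phi(t)=\pm|t|/m_1$ shows that the map $G:\ell_2^k\to\ell_1^N$ has distortion $1+(2a+\op(1))r_N$, where $a=\int_0^1(1-t^2)^{-1/4}\dint t\approx1.198$. (In \eqref{eq:parisi}, let $\gamma$ decrease to $(1-t^2)^{1/4}$.) By Theorem \ref{thm:A}, the best Euclidean structure on the range of $G$ replaces $a$ by the smaller constant $\cE_1$.
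\end{rmk}

\section{Preliminaries and notation}

We write $\|\cdot\|$ for the Euclidean norm and for the operator norm, and $\|X\|_{L_q}:=(\E|X|^q)^{1/q}$. The abbreviation w.h.p.\ means ``with probability tending to $1$''. Constants $C,c>0$ do not depend on $N$, and inequalities are claimed for large $N$ only. For $s\in[0,1]$ let $\mathbb S_s:=\{u\in\Sk:u_1=\sqrt s\}$. For $\delta\le1$, every subset of $\Sk$ contains a $\delta$-net of itself with at most $(3/\delta)^k$ points.

\subsection{Gaussian matrices and processes}

The extreme singular values of a standard Gaussian $n\times k$ matrix satisfy
\begin{equation}\label{eq:DS}
\P[s_{\max}>\sqrt n+\sqrt k+t]\le e^{-t^2/2},\qquad \P[s_{\min}<\sqrt n-\sqrt k-t]\le e^{-t^2/2};
\end{equation}
see \cite{DS}. Hence $\Sigma:=G^*G/N$ satisfies $\|\Sigma-\Id\|\le5r_N$ w.h.p.

For a mixture $\xi$ we have $\E(H_\xi(u)-H_\xi(v))^2\le\xi'(1)\|u-v\|^2/k$. The inequalities of Sudakov--Fernique and Dudley (see \cite{Ver}) therefore give
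\begin{equation}\label{eq:SF}
\E\max_{\Sk}H_\xi\le\sqrt{\xi'(1)},\qquad \E\max_{\|u-v\|\le\delta}|H_\xi(u)-H_\xi(v)|\le C\sqrt{\xi'(1)\,\delta}.
\end{equation}
For deterministic $T$ and $h$, the variance of $\max_T(H_\xi+h)$ is at most $\xi(1)/k$. Using one isonormal process over Gaussian $L_2(\R^k)$, we can realize $H_\phi$ so that it is linear in $\phi$. Thus
\begin{equation}\label{eq:stable}
\big|\E\max_T(H_\phi+h)-\E\max_T(H_\psi+h)\big|\le|\phi-\psi|_* .
\end{equation}

We also use the Gaussian interpolation formula (see \cite[Section 1.3]{Tal}). Let $x,y$ be jointly Gaussian standard vectors in $\R^k$ with $\E xy^*=K(\theta)$, where $K$ is smooth and $\|K(\theta)\|<1$. If $F_1,F_2$ are smooth and bounded with bounded derivatives, then
\begin{equation}\label{eq:price}
\frac{\dint}{\dint\theta}\,\E F_1(x)F_2(y)=\E\ip{\nabla F_1(x)}{K'(\theta)\nabla F_2(y)}.
\end{equation}
For several independent pairs $(x_i,y_i)$, the right-hand sides add up.

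\subsection{The Parisi formula}

\begin{proposition}[{Chen and Sen \cite[Theorem 1]{CS}; see also \cite{JT}}]\label{prop:CS}
If the mixture $\xi$ is a polynomial, then $\E\max_{\Sk}H_\xi\to\cP_0(\xi)$ as $k\to\infty$.
\end{proposition}

In the notation of \cite{CS}, $\gamma(t)=L-\int_0^t\alpha$. There the linear term of $\xi$ appears as a deterministic external field of strength $\sqrt{\xi'(0)}$. The two forms are equivalent, as one sees by conditioning on the linear part of $H_\xi$ and rotating.

\section{Proofs}

Section \ref{sec:gs} treats the Gaussian processes, and Section \ref{sec:comparison} proves Theorem \ref{thm:comparison}. The central overlap estimate is in Section \ref{sec:overlap}, and Theorem \ref{thm:isotropy} is deduced from it in Section \ref{sec:isotropy}. We return to $\ell_p^N$ in Sections \ref{sec:radii} and \ref{sec:BM}.

\subsection{Ground state energies}\label{sec:gs}

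\begin{lemma}\label{lem:gs}
Let $\xi$ be a mixture. Then $\E\max_{\Sk}H_\xi\to\cP_0(\xi)$ and $\E\max_{\mathbb S_s}H_\xi\to\cP_s(\xi)$, and $s\mapsto\cP_s(\xi)$ is continuous on $[0,1]$. Moreover, for every $\lambda\ge0$,
\[
\E\max_{u\in\Sk}\big(H_{\xi_p}(u)+\lambda|u_1|^p\big)\to\cE_p(\lambda).
\]
\end{lemma}

\begin{proof}
We may assume $\xi\ne0$. Let $V(\xi,\gamma)$ be the quantity minimized in \eqref{eq:parisi} for $s=0$. Concavity gives $\gamma(t)\ge(1-t)\gamma(0)$, and hence
\begin{equation}\label{eq:gamma0}
\gamma(0)\,\xi(1)\le2V(\xi,\gamma).
\end{equation}
Let $\xi_J$ be the Taylor polynomial of degree $J$. Then
\[
V(\xi_J,\gamma)\le V(\xi,\gamma)\le V(\xi_J,\gamma)+\tfrac12\gamma(0)(\xi-\xi_J)'(1).
\]
Together with \eqref{eq:gamma0} for $\xi_J$, this shows that $\cP_0(\xi_J)\to\cP_0(\xi)$. By \eqref{eq:SF}, the expected maxima of $H_\xi$ and $H_{\xi_J}$ differ by at most $\sqrt{(\xi-\xi_J)'(1)}$. So the first claim follows from Proposition \ref{prop:CS}.

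The second claim is trivial for $s=1$. For $s<1$, write the points of $\mathbb S_s$ as $(\sqrt s,\sqrt{1-s}\,v)$ with $v\in\mathbb S^{k-2}$. The covariance becomes $(\xi(s)+\xi^{(s)}(\ip v{v'}))/k$, with the mixture $\xi^{(s)}(t):=\xi(s+(1-s)t)-\xi(s)$. The constant term does not affect the expected maximum, which therefore tends to $\cP_0(\xi^{(s)})$. The substitution $\gamma(s+(1-s)t)=(1-s)\tilde\gamma(t)$ shows that $\cP_0(\xi^{(s)})=\cP_s(\xi)$.

The map $s\mapsto\mathbb S_s$ is continuous in the Hausdorff distance, uniformly in $k$. By \eqref{eq:SF}, $\cP_s(\xi)$ is continuous in $s$. For the last claim, we may restrict to $u_1\ge0$ because $H_{\xi_p}$ is even. By \eqref{eq:SF} we may then restrict, with an arbitrarily small error, to finitely many sets $\mathbb S_s$. On each of them the maximum has variance $O(1/k)$, and the claim follows.
\end{proof}

In particular $\cP_s\le\cP_0$. Hence $\cE_p(\cdot)$ is non-decreasing and $1$-Lipschitz, and
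\begin{equation}\label{eq:Ebounds}
\max\{\cE_p,\lambda\}\le\cE_p(\lambda)\le\cE_p+\lambda .
\end{equation}
Also $\cE_p>0$ by Remark \ref{rmk:values}, since $\xi_p\ne0$ for $p\ne2$.

To justify Remark \ref{rmk:transition}, restrict a function $\gamma$ from $[0,1]$ to $[s,1]$. Since $\xi_p'(s)\gamma(s)\le\int_0^s\xi_p''\gamma$, we get $\cP_s(\xi_p)\le V(\xi_p,\gamma)-s/(2\gamma(0))$. By \eqref{eq:gamma0}, it follows that $\cP_s(\xi_p)\le\cE_p-s\,\xi_p(1)/(4\cE_p)$. Thus for $p>2$ the number $\lambda_c:=\inf_{0<s\le1}s^{-p/2}(\cE_p-\cP_s(\xi_p))$ lies in $(0,\cE_p]$, and it has the stated property.

\subsection{Proof of the Gaussian comparison}\label{sec:comparison}

We first control the terms removed by the truncation. Since $r_N^{-1}=e^{B/2}$, every admissible $\phi$ satisfies
\begin{equation}\label{eq:tail}
r_N^{-1}\,\E|(\phi-\bar\phi)(g)|\le Ce^{B/2-B^2/4}\to0 .
\end{equation}

\begin{lemma}\label{lem:large}
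W.h.p., $\displaystyle\max_{u\in\Sk}\sum_{i=1}^N\ip{g_i}u^2\,\mathbf 1_{\{|\ip{g_i}u|>B\}}\le(1+o(1))k$.
\end{lemma}

\begin{proof}
Let $n:=\lceil kB^{-3/2}\rceil$, so that $\log(eN/n)\le2B$. By \eqref{eq:DS} and a union bound, w.h.p.\ every submatrix formed by $n$ rows of $G$ has norm at most
\[
\sqrt k+k^{1/4}+3\sqrt{nB}.
\]
This is less than $B\sqrt n$, because $\sqrt k\le B^{3/4}\sqrt n$. So for every $u$, fewer than $n$ indices satisfy $|\ip{g_i}u|>B$. If $n=1$, the sum is empty. Otherwise $n\le2kB^{-3/2}$, and the displayed bound is $(1+o(1))\sqrt k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
We apply Lindeberg's method to a smooth maximum, as in \cite{Cha05,CCK}. The supremum norm and the Lipschitz constant of $\bar\phi$ are at most $b:=B^C$. Note that $r_NB^j\to0$ for every $j$.

Let $T'\subseteq T$ be an $r_N^2$-net with $\log|T'|\le2kB$. W.h.p.\ $\|G\|\le2\sqrt N$, and then $Z_{\bar\phi}$ is Lipschitz with constant $2b/r_N$. So replacing $T$ by $T'$ changes the maximum of $Z_{\bar\phi}+h$ by $\op(1)$. For $z\in\R^{T'}$ let
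\[
F(z):=\frac1\beta\log\sum_{u\in T'}e^{\beta(z_u+h(u))}-\E\max_T(H_\phi+h),\qquad\beta:=kB^2 .
\]
The first term is within $2/B$ of $\max_{T'}(z+h)$. Since $|\phi-\bar\phi|_*\to0$, the estimates \eqref{eq:SF}, \eqref{eq:stable} and the variance bound give $F(H_{\bar\phi})=\op(1)$. It remains to show that $F(Z_{\bar\phi})=\op(1)$.

Let $\chi$ be bounded with three bounded derivatives, and let $\Theta:=\chi\circ F$. For $j\le3$, the $j$-th derivative of $F$ in a direction $y$ is $\beta^{j-1}$ times the $j$-th cumulant of $y$ under a probability measure on $T'$. Hence the third derivative of $\Theta$ in this direction is at most $C\beta^2\|y\|_\infty^3$ in absolute value. Write $Z_{\bar\phi}=S_N$, where $S_n:=n^{-1/2}(X_1+\dots+X_n)$ with i.i.d.\ centered vectors $X_i\in\R^{T'}$ satisfying $\|X_i\|_\infty\le2b/\sqrt k$. Replace the summands of $S_n$ one at a time by independent copies of $(X_1+X_2)/\sqrt2$, which has the same covariance. Taylor's formula gives
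\[
|\E\Theta(S_n)-\E\Theta(S_{2n})|\le Cn\beta^2\Big(\frac b{\sqrt{kn}}\Big)^3=CB^4b^3\sqrt{\frac kn}.
\]
We sum over $n=2^jN$, $j\ge0$, and apply the central limit theorem in $\R^{T'}$. This gives
\[
|\E\Theta(Z_{\bar\phi})-\E\Theta(H_{\bar\phi})|\le CB^4b^3r_N\to0.
\]
Thus $\E\chi(F(Z_{\bar\phi}))\to\chi(0)$ for every such $\chi$, as required.

If $\phi$ grows at most quadratically, then Lemma \ref{lem:large} and \eqref{eq:tail} show that w.h.p.\ $\max|Z_\phi-Z_{\bar\phi}|\le Cr_N+o(1)$.
\end{proof}

\subsection{The overlap of two correlated systems}\label{sec:overlap}

Fix $\beta>0$ and an even function $\psi\in C_c^\infty(\R)$ with $\widehat\psi_2=0$. Put $\kappa:=\beta r_N$, so that $\kappa\to0$ and $N\kappa^2=\beta^2k$. Let $T\subseteq\Sk$ be any non-empty finite set. A matrix $X$ with rows $x_1,\dots,x_N\in\R^k$ defines the probability measure
\[
\pi_X(\sigma)\propto\exp\Big(\kappa\sum_{i=1}^N\psi(\ip{x_i}\sigma)\Big),\qquad\sigma\in T .
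\]
Deleting one row changes each $\pi_X(\sigma)$ by a factor between $e^{-2\kappa\|\psi\|_\infty}$ and $e^{2\kappa\|\psi\|_\infty}$.

For $t\in[0,1)$, let $G^1,G^2$ be jointly Gaussian standard $N\times k$ matrices such that the pairs of corresponding entries are independent and have correlation $t$. Let $U_1,U_2$ be Haar distributed on $O(k)$, independent of each other and of the matrices. Put
\[
X:=G^1U_1,\qquad Y:=G^2U_2,\qquad W:=U_1^*U_2 .
\]
Then $W$ is Haar distributed. Given $W$, the pairs of rows $(x_i,y_i)$ are independent and Gaussian, with $\E[x_iy_i^*\,|\,W]=tW$. Sample $\sigma\sim\pi_X$ and $\tau\sim\pi_Y$ independently, and define
\[
R:=\ip{U_1\sigma}{U_2\tau}=\ip\sigma{W\tau},\qquad Q:=\frac1N\sum_{i=1}^N\psi'(\ip{x_i}\sigma)\,\psi'(\ip{y_i}\tau).
\]

\begin{proposition}\label{prop:overlap}
For every fixed $t\in(0,1)$ we have $k\,\E R^2\le1+o(1)$.
\end{proposition}

We bound $R$ in terms of $Q$, and then $Q$ in terms of $R$. Let $\sigma^1=\sigma,\sigma^2\sim\pi_X$ and $\tau^1=\tau,\tau^2\sim\pi_Y$ be independent samples. We write $R_{jl},Q_{jl}$ for the quantities formed with $(\sigma^j,\tau^l)$. They have the same laws as $R$ and $Q$.

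\begin{lemma}\label{lem:ward}
For every integer $m\ge1$,
\[
\|R\|_{L_{2m}}^2\le\frac{2m-1}{k-1}+8t\beta^2\,\|R\|_{L_{2m}}\|Q\|_{L_{2m}} .
\]
\end{lemma}

\begin{proof}
Let $A$ run through the matrices $e_ae_b^*-e_be_a^*$ with $1\le a<b\le k$. For unit vectors $v,v'$,
\begin{equation}\label{eq:casimir}
\sum_AA^2=-(k-1)\Id,\qquad\sum_A\ip v{Av'}^2=1-\ip v{v'}^2\le1 .
\end{equation}
Consider the function
\[
\Psi_A(W):=\sum_{\sigma,\tau\in T}\ip\sigma{W\tau}^{2m-1}\ip\sigma{AW\tau}\;\E\big[\pi_X(\sigma)\pi_Y(\tau)\,\big|\,W\big].
\]
By invariance of the Haar measure, $\E\Psi_A(e^{\theta A}W)$ does not depend on $\theta$. We differentiate at $\theta=0$. For the last factor we use \eqref{eq:price} with $K'=tAW$, together with
\begin{equation}\label{eq:grad}
\nabla_{x_i}\pi_X(\sigma)=\kappa\,\pi_X(\sigma)\sum_{\sigma'\in T}\pi_X(\sigma')\big(\psi'(\ip{x_i}\sigma)\,\sigma-\psi'(\ip{x_i}{\sigma'})\,\sigma'\big).
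\end{equation}
This gives
\begin{align*}
0={}&(2m-1)\,\E\big[R^{2m-2}\ip\sigma{AW\tau}^2\big]+\E\big[R^{2m-1}\ip\sigma{A^2W\tau}\big]\\
&+tN\kappa^2\sum_{j,l=1}^2(-1)^{j+l}\,\E\big[R^{2m-1}Q_{jl}\ip\sigma{AW\tau}\ip{\sigma^j}{AW\tau^l}\big].
\end{align*}
Now sum over $A$. By \eqref{eq:casimir} and the Cauchy--Schwarz inequality,
\[
(k-1)\,\E R^{2m}\le(2m-1)\,\E R^{2m-2}+t\beta^2k\sum_{j,l=1}^2\E\big[|R|^{2m-1}|Q_{jl}|\big].
\]
The claim follows from H\"older's inequality and $k\le2(k-1)$.
\end{proof}

\begin{lemma}\label{lem:cavity}
There is a constant $C_0$, depending only on $\psi$, such that for every fixed integer $m\ge1$ and all large $N$,
\[
\|Q\|_{L_{2m}}\le C_mN^{-1/2}+C_0\big(\|R^3\|_{L_{2m}}+\kappa\|R\|_{L_{2m}}\big),
\]
where $C_m$ depends only on $m$ and $\psi$.
\end{lemma}

\begin{proof}
In this proof, $C$ and the constants in $O(\cdot)$ depend only on $\psi$. Let $z:=\|Q\|_{L_{2m}}$. We may assume $z\ge N^{-1/2}$. Put $a:=\psi'(\ip{x_1}\sigma)\psi'(\ip{y_1}\tau)$ and $Q^-:=Q-a/N$. For large $N$ we then have $\E(|Q|+|a|/N)^{2m}\le2z^{2m}$. By exchangeability of the rows and the mean value theorem,
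\begin{equation}\label{eq:cav1}
z^{2m}=\E[aQ^{2m-1}]\le\big|\E[a(Q^-)^{2m-1}]\big|+\frac{Cm}N\,z^{2m-2}.
\end{equation}

For $c\in[0,t]$, let $\E^c$ refer to the model in which $(x_1,y_1)$ has cross covariance $cW$ and all other rows are unchanged. Let $\Gamma(c):=\E^c[a(Q^-)^{2m-1}]$. If $c=0$, the map $x_1\mapsto-x_1$ preserves the joint law of the rows. Since $\psi$ is even, it also preserves $\pi_X$ and changes the sign of $a$. Hence $\Gamma(0)=0$.

For fixed $\sigma,\tau$, the quantity $Q^-$ does not depend on $(x_1,y_1)$. We apply \eqref{eq:price} to the functions $\psi'(\ip{x_1}\sigma)\pi_X(\sigma)$ and $\psi'(\ip{y_1}\tau)\pi_Y(\tau)$. By \eqref{eq:grad},
\[
\Gamma'(c)=\E^c\big[(Q^-)^{2m-1}R\,\psi''(\ip{x_1}\sigma)\psi''(\ip{y_1}\tau)\big]+O(\kappa)\sum_{j,l}\E^c\big[|Q^-|^{2m-1}|R_{jl}|\big].
\]
Let $\E^-$ refer to sampling from the measures with the first row deleted. This changes the sampling weights by a factor $1+O(\kappa)$. After the deletion, and given $W,\sigma,\tau$ and the other rows, the variables $\ip{x_1}\sigma$ and $\ip{y_1}\tau$ are standard Gaussian with correlation $cR$. The conditional expectation of $\psi''(\ip{x_1}\sigma)\psi''(\ip{y_1}\tau)$ is then $\xi_\psi''(cR)$. Therefore
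\[
\Gamma'(c)=\E^-\big[(Q^-)^{2m-1}R\,\xi_\psi''(cR)\big]+O(\kappa)\sum_{j,l}\E^-\big[|Q^-|^{2m-1}|R_{jl}|\big].
\]
As $\psi$ is even and $\widehat\psi_2=0$, the series $\xi_\psi$ has no terms of degree less than four. So $|\xi_\psi''(cR)|\le R^2\,\E\psi''(g)^2$. We take absolute values, return from $\E^-$ to $\E$ at the cost of a factor $2$, and apply H\"older's inequality. Integrating over $c$ gives
\[
|\Gamma(t)|\le Cz^{2m-1}\big(\|R^3\|_{L_{2m}}+\kappa\|R\|_{L_{2m}}\big).
\]
With \eqref{eq:cav1} we obtain $z^2\le Cm/N+Cz(\|R^3\|_{L_{2m}}+\kappa\|R\|_{L_{2m}})$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:overlap}]
We indicate the correlation by a subscript. Choose $t_0\in(0,t)$ with $16t_0\beta^2C_0\le1/2$. This choice does not depend on $m$. By Lemma \ref{lem:cavity}, $\|Q\|_{L_{2m}}\le C_mN^{-1/2}+2C_0\|R\|_{L_{2m}}$. Inserting this into Lemma \ref{lem:ward} at correlation $t_0$, we get
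\[
\E_{t_0}R^{2m}=O(k^{-m})\qquad\text{for every fixed }m.
\]

Next we pass from $t_0$ to $t$ as in \cite{Cha14}. Let $\Lambda(G):=\E_U\sum_\sigma\pi_{GU}(\sigma)(U\sigma)^{\otimes2m}$, where $U$ is Haar distributed. This tensor has norm at most $1$, and $\E_tR^{2m}=\E_t\ip{\Lambda(G^1)}{\Lambda(G^2)}$. Expanding $\Lambda$ in Hermite polynomials shows that $\E_tR^{2m}=\sum_{j\ge0}c_jt^j$, where the $c_j\ge0$ do not depend on $t$ and $\sum_jc_j\le1$. Write $t=t_0^\theta$ with $\theta\in(0,1)$, and fix $m\ge3$ with $m\theta\ge2$. By H\"older's inequality,
\[
\E_tR^{2m}\le\big(\E_{t_0}R^{2m}\big)^\theta=O(k^{-2}).
\]

From now on the correlation is $t$. For every $\delta\in(0,1)$ we have $R^6\le\delta^4R^2+\delta^{6-2m}R^{2m}$. Hence $\|R^3\|_{L_2}=o(\|R\|_{L_2}+k^{-1/2})$. Since $\kappa\to0$ and $k=o(N)$, Lemma \ref{lem:cavity} for second moments gives $\|Q\|_{L_2}=o(\|R\|_{L_2}+k^{-1/2})$. Finally, Lemma \ref{lem:ward} for second moments yields
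\[
\E R^2\le\frac1{k-1}+o\Big(\E R^2+\frac1k\Big),
\]
which proves the proposition.
\end{proof}

\subsection{Proof of the isotropy theorem}\label{sec:isotropy}

\begin{proof}[Proof of Theorem \ref{thm:isotropy}]
It suffices to prove (b) with $8\eta$ in place of $\eta$. We fix four objects.
\begin{itemize}
\item An even $\psi\in C_c^\infty(\R)$ with $\widehat\psi_2=0$ and $|\phi-\psi|_*\le\eta$. To find it, approximate $\phi$ in the Gaussian Sobolev space and correct the second Hermite coefficient by a small multiple of a fixed even bump function. By \eqref{eq:stable} and Lemma \ref{lem:gs}, $\cP_s(\xi_\psi)\ge\cP_s(\xi_\phi)-\eta$.
\item A number $\delta\in(0,1)$ and $\delta$-nets $T\subseteq\mathbb S_s$ with $|T|\le(3/\delta)^k$, such that $\max_TZ_\psi\ge\cP_s(\xi_\psi)-\eta$ w.h.p. This is possible by \eqref{eq:SF}, Lemma \ref{lem:gs} and Theorem \ref{thm:comparison}.
\item A number $\beta$ with $\beta\eta>\log(3/\delta)$.
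\item A number $\rho\in(0,1)$ such that $\psi_\rho(x):=\E\psi(\rho x+\sqrt{1-\rho^2}\,g)$ satisfies $|\psi-\psi_\rho|_*\le\eta$. This is possible because $|\psi-\psi_\rho|_*^2=\sum_jj(1-\rho^j)^2\widehat\psi_j^{\,2}$.
\end{itemize}
Let $\widetilde G:=\rho G+\sqrt{1-\rho^2}\,G'$, where $G'$ is an independent copy of $G$. Let $U$ be an independent Haar matrix. Sample $\sigma\sim\pi_{\widetilde GU}$ and set
\[
u:=U\sigma,\qquad w:=Ue_1 .
\]
Then (a) holds. Two conditionally independent copies of this construction given $G$ form the model of Section \ref{sec:overlap} with $t=\rho^2$. So (c) follows from Proposition \ref{prop:overlap} and \eqref{eq:iso}.

To prove (b), let $\widetilde Z$ denote the processes built from $\widetilde G$. The weight of $\sigma$ is proportional to $\exp(\beta k\widetilde Z_\psi(U\sigma))$. Thus $\widetilde Z_\psi(u)<\max_{UT}\widetilde Z_\psi-\eta$ with probability at most $|T|e^{-\beta\eta k}\to0$. Since $\widetilde GU$ is a standard Gaussian matrix, w.h.p.
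\[
\widetilde Z_\psi(u)\ge\cP_s(\xi_\phi)-3\eta .
\]
We can write $G=\rho\widetilde G+\sqrt{1-\rho^2}\,G''$, where $G''$ is standard Gaussian and independent of $(\widetilde G,u)$. Given $(\widetilde G,u)$, the variable $Z_\psi(u)$ therefore has mean $\widetilde Z_{\psi_\rho}(u)$ and variance at most $\|\psi\|_\infty^2/k$. By Theorem \ref{thm:comparison} and \eqref{eq:SF}, w.h.p.
\[
\max_{\Sk}|\widetilde Z_{\psi-\psi_\rho}|\le2\eta\qquad\text{and}\qquad\max_{\Sk}|Z_{\bar\phi}-Z_\psi|\le2\eta ,
\]
where we used that $\bar\psi=\psi$ for large $N$. Hence $Z_{\bar\phi}(u)\ge\cP_s(\xi_\phi)-7\eta-\op(1)$.

It remains to remove the truncation. Deleting the $i$-th row of $\widetilde G$ changes the sampling weights by a factor of at most $2$, and makes $u$ independent of $g_i$. So
\[
\E|(\phi-\bar\phi)(\ip{g_i}u)|\le2\,\E|(\phi-\bar\phi)(g)|.
\]
By \eqref{eq:tail}, $\E|Z_\phi(u)-Z_{\bar\phi}(u)|\to0$.
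\end{proof}

\subsection{From the functional results to the radii}\label{sec:radii}

We realize $E_N$ as the range of $G$ and write $f(u)$ for $f(Gu)$. Convergence in probability can be checked along subsequences. We therefore assume that $\lambda_N\to\lambda\in[0,\infty]$ and that $\omega_N$ has a limit in $[0,\infty]$. From now on,
\[
\phi(t):=\frac{|t|^p}{m_p}-1-\frac p2\,(t^2-1).
\]
Since $m_{p+2}=(p+1)m_p$, we have $\widehat\phi_0=\widehat\phi_2=0$. For standard Gaussian variables $g,g'$ with correlation $t$, one has $\E|gg'|^p=m_p^2\,{}_2F_1(-\frac p2,-\frac p2;\frac12;t^2)$; see \cite[Section 4.4]{PTT}. It follows that $\xi_\phi=\xi_p$.

Let $D(u):=\ip{\Sigma u}u$. By definition,
\[
f(u)^pD(u)^{p/2}=\frac{\|Gu\|_p^p}{Nm_p}=1+\frac p2\big(D(u)-1\big)+r_NZ_\phi(u).
\]
Since $|D-1|\le5r_N$ on $\Sk$ w.h.p., Taylor's formula shows that w.h.p., uniformly on $\Sk$,
\begin{equation}\label{eq:linear}
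f(u)^p=1+r_N\big[(1+O(r_N))\,Z_\phi(u)+O(r_N)\big].
\end{equation}
For fixed $k$, an expansion of this kind underlies the functional central limit theorem of Prochno, Th\"ale and Tuchel \cite{PTT}, whose limiting covariance is $m_p^2\,\xi_p(\ip uv)$.

\begin{lemma}\label{lem:upper}
We have $\max(-Z_\phi)\le\cE_p+\op(1)$ and $\max Z_\phi\le(1+\op(1))\,\cE_p(\lambda_N)$.
\end{lemma}

\begin{proof}
Put $y_i:=\ip{g_i}u$. For $|t|>B$ we have $-\frac p2t^2\le\phi(t)-\bar\phi(t)\le|t|^p/m_p$. By Lemma \ref{lem:large} and \eqref{eq:tail}, w.h.p.\ and uniformly in $u$,
\[
Z_{\bar\phi}(u)-o(1)\le Z_\phi(u)\le Z_{\bar\phi}(u)+L(u)+o(1),\qquad L(u):=\frac{\lambda_N}{k^{p/2}}\sum_{|y_i|>B}|y_i|^p .
\]
By Theorem \ref{thm:comparison} and Lemma \ref{lem:gs}, $\max(\pm Z_{\bar\phi})=\cE_p+\op(1)$. This proves the first claim. Lemma \ref{lem:large} also gives $L=O(r_N)$ if $p<2$, and $L\le(1+o(1))\lambda_N$ if $p>2$. In view of \eqref{eq:Ebounds}, the second claim follows when $\lambda\in\{0,\infty\}$.

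Now let $0<\lambda<\infty$. Then $p>2$, $N$ is of order $k^{p-1}$, and $B=O(\log k)$. Fix $\delta\in(0,1/2)$ and put $J:=\lceil2/\delta^2\rceil$. By Lemma \ref{lem:large}, w.h.p.\ for all $u$, the indices with $B<|y_i|\le\delta\sqrt k$ contribute at most $2\delta^{p-2}\lambda_N$ to $L(u)$. Moreover, the indices with $|y_i|>\delta\sqrt k$ lie in some set $I$ of size $J$.

Let $\mathcal C$ be a fixed finite $\delta$-net of $\mathbb S^{J-1}$. For $I=\{i_1<\dots<i_J\}$ and $c\in\mathcal C$, let $x_{I,c}:=\sum_jc_jg_{i_j}$ and $w_{I,c}:=x_{I,c}/\|x_{I,c}\|$. The number of pairs $(I,c)$ is polynomial in $k$. So w.h.p.\ $\|x_{I,c}\|\le(1+\delta)\sqrt k$ for all of them, and then
\[
\Big(\sum_{i\in I}|y_i|^p\Big)^{1/p}\le\Big(\sum_{i\in I}y_i^2\Big)^{1/2}\le\frac{1+\delta}{1-\delta}\,\sqrt k\,\max_{c\in\mathcal C}|\ip{w_{I,c}}u| .
\]
With $\lambda':=\lambda(\frac{1+\delta}{1-\delta})^p$ we obtain, w.h.p.,
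\begin{equation}\label{eq:union}
\max Z_\phi\le\max_{I,c}\,\max_u\big(Z_{\bar\phi}(u)+\lambda'|\ip{w_{I,c}}u|^p\big)+2\delta^{p-2}\lambda+o(1).
\end{equation}
Fix $(I,c)$, and in $Z_{\bar\phi}$ replace the rows indexed by $I$ with independent copies. This changes the process by at most $CJB^p/\sqrt{kN}=o(1)$ and makes it independent of $w_{I,c}$. By rotation invariance, the inner maximum then has the law of
\[
\max_u\big(Z_{\bar\phi}(u)+\lambda'|u_1|^p\big).
\]
By Theorem \ref{thm:comparison} and Lemma \ref{lem:gs}, the median of this variable tends to $\cE_p(\lambda')$. As a function of $G$, it is Lipschitz for the Hilbert--Schmidt norm with constant $CB^p/\sqrt k$. By Gaussian concentration, it exceeds $\cE_p(\lambda')+\delta$ with probability at most $\exp(-c\delta^2kB^{-2p})$. This is smaller than every power of $1/k$. A union bound in \eqref{eq:union}, followed by $\delta\to0$, completes the proof.
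\end{proof}

\begin{lemma}\label{lem:lower}
For every $\eta>0$ there are random vectors $u_+,u_-\in\Sk$ such that
\[
Z_\phi(u_+)\ge(1-\op(1))\,\cE_p(\lambda_N)-\eta,\qquad -Z_\phi(u_-)\ge\cE_p-\eta-\op(1),
\]
and such that $M_\pm:=\E[u_\pm u_\pm^*\,|\,G]$ satisfy $\|M_\pm-\Id/k\|_{\rm tr}=\op(1)$.
\end{lemma}

\begin{proof}
For $u_-$, apply Theorem \ref{thm:isotropy} to $-\phi$ with $s=0$, and use \eqref{eq:iso}.

For $u_+$, let $s$ be a maximizer in the definition of $\cE_p(\lambda)$ if $\lambda<\infty$, and let $s:=1$ otherwise. In both cases $\lambda_Ns^{p/2}+\cP_s(\xi_p)=(1+o(1))\cE_p(\lambda_N)$. Put $n:=\lceil\sqrt{kN}\rceil$, so that $k\ll n\ll N$. Apply Theorem \ref{thm:isotropy} to the matrix $G_0$ formed by the first $N-n$ rows. Choose $i_0$ uniformly among the last $n$ indices. Sample $u_+$ from the conditional law of $u$ given $(G_0,w)$, evaluated at $w=g_{i_0}/\|g_{i_0}\|$.

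The first $N-n$ rows contribute at least $\cP_s(\xi_p)-\eta-\op(1)$ to $Z_\phi(u_+)$. Row $i_0$ contributes
\[
\frac{\phi(\sqrt s\,\|g_{i_0}\|)}{\sqrt{kN}}=(1+\op(1))\,\lambda_Ns^{p/2}+\op(1).
\]
Given $(i_0,u_+)$, the other $n-1$ rows are independent standard Gaussian vectors. Their contribution is centered and has variance at most $Cn/(kN)\to0$. This proves the bound for $Z_\phi(u_+)$.

Finally, let $u_+'$ be a conditionally independent copy of $u_+$ given $G$, built with the index $i_0'$. On the event $i_0\ne i_0'$, the pair $(u_+,u_+')$ has the law of the pair in Theorem \ref{thm:isotropy}(c). Hence $k\,\E\ip{u_+}{u_+'}^2\le k/n+1+o(1)=1+o(1)$, and \eqref{eq:iso} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Since $\eta$ is arbitrary and $\cE_p(\lambda_N)\ge\cE_p>0$, Lemmas \ref{lem:upper} and \ref{lem:lower} give
\[
\max Z_\phi=(1+\op(1))\,\cE_p(\lambda_N),\qquad\min Z_\phi=-\cE_p+\op(1).
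\]
The formulas for $f_\pm^p$ follow from \eqref{eq:linear}. The last claim holds because $(f_+/f_-)^p-1=(f_+^p-f_-^p)/f_-^p$ and $f_-=1+\op(1)$.
\end{proof}

\subsection{From the radii to the Banach--Mazur distance}\label{sec:BM}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $d:=d(E_N,\ell_2^k)$. Since $d\le f_+/f_-$, the upper bound follows from Theorem \ref{thm:B}. For the lower bound, put $F(x):=(Nm_p)^{-1/p}\|Gx\|_p$ and choose a positive definite matrix $S$ with
\begin{equation}\label{eq:S}
\ip{Sx}x\le F(x)^2\le d^2\ip{Sx}x,\qquad x\in\R^k .
\end{equation}
All estimates below hold w.h.p.

\emph{Case 1: $\omega_N$ is bounded.} On $\Sk$ let $\chi(u):=\ip{Su}u/\ip{\Sigma u}u$. Then \eqref{eq:S} reads $\chi\le f^2\le d^2\chi$. By Theorem \ref{thm:B}, $f$ and $d$ are $1+O(\omega_N)$, and hence so is $\chi$. Therefore $\|S-\Sigma\|\le C\omega_N$, and
\[
\chi(u)=1+\ip{(S-\Sigma)u}u+O(r_N\omega_N)
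\]
uniformly in $u$. Let $\mu_\pm$ be the conditional laws, given $G$, of the vectors $u_\pm$ from Lemma \ref{lem:lower}. Then
\[
\int\chi\,\dint\mu_+-\int\chi\,\dint\mu_-=\tr\big((S-\Sigma)(M_+-M_-)\big)+O(r_N\omega_N)=\op(1)\,\omega_N .
\]
By \eqref{eq:linear} and Lemmas \ref{lem:upper} and \ref{lem:lower}, we have $|f^2-f_\pm^2|\le C\eta\omega_N$ outside a set of $\mu_\pm$-measure $\op(1)$, where $C$ does not depend on $\eta$. On the exceptional set, $|f^2-f_\pm^2|\le C\omega_N$. Consequently,
\begin{align*}
f_+^2-C\eta\omega_N&\le\int f^2\,\dint\mu_+\le d^2\int\chi\,\dint\mu_+\le d^2\Big(\int\chi\,\dint\mu_-+\eta\omega_N\Big)\\
&\le d^2\Big(\int f^2\,\dint\mu_-+\eta\omega_N\Big)\le d^2\big(f_-^2+C\eta\omega_N\big).
\end{align*}
Thus $d^p\ge(f_+/f_-)^p-C\eta\omega_N$. Since $\eta$ is arbitrary, the claim follows from Theorem \ref{thm:B}.

\emph{Case 2: $\omega_N\to\infty$.} Then $p>2$, and $\omega_N=(1+o(1))k^{p/2}/(m_pN)$ by \eqref{eq:Ebounds}. By \eqref{eq:S}, Jensen's inequality and the law of large numbers,
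\[
\tr S\le\sum_{j=1}^kF(e_j)^2\le k\Big(\frac1k\sum_{j=1}^kF(e_j)^p\Big)^{2/p}=(1+\op(1))\,k .
\]
On the other hand, $\|Gg_i\|_p\ge\|g_i\|^2$. Applying \eqref{eq:S} to each row and summing gives
\[
(Nm_p)^{-2/p}\sum_{i=1}^N\|g_i\|^4\le d^2N\tr(S\Sigma)\le(1+\op(1))\,d^2Nk .
\]
The sum on the left is at least $\|G\|_{\rm HS}^4/N=(1+\op(1))Nk^2$. Hence $d^p\ge(1-\op(1))\,k^{p/2}/(m_pN)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
In both cases $k\to\infty$ and $k=o(N)$. In the first case $\lambda_N\to0$ and $\varepsilon\to0$, so that
\[
\omega_N=(1+o(1))\,2\cE_p\sqrt{ck_*/N}=(\sqrt c+o(1))\big((1+\varepsilon)^p-1\big).
\]
In the second case $\lambda_N\to\infty$, so that
\[
\omega_N=(1+o(1))\,\frac{(ck_*)^{p/2}}{m_pN}=(c^{p/2}+o(1))\big((1+\varepsilon)^p-1\big).
\]
The assertions now follow from Theorems \ref{thm:A} and \ref{thm:B}.
\end{proof}

\end{document}
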